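\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Baire}{\mathbb{N}^{\mathbb{N}}}
\newcommand{\tN}{\mathsf{N}}
\newcommand{\tR}{\mathsf{R}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\KV}{\mathsf{KV}}
\newcommand{\IA}{\mathsf{IA}}
\newcommand{\IAT}{\mathsf{IA}^{+}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\res}{{\restriction}}
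\newcommand{\eqv}{\dashv\vdash}

\title{Weihrauch Oracles Are Complete for Sheaf Models of Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which sentences of intuitionistic analysis, in all finite types over the natural numbers and the Dedekind reals, hold under all sufficiently strong Weihrauch oracles. A sentence holds in every Grothendieck topos if and only if it holds in every subtopos of the topos of the Muchnik doctrine, if and only if it is realizable relative to every extended Weihrauch oracle that answers queries to one sufficiently complicated real. The reals that suffice for all sentences are exactly those that compute every $\Delta^1_2$ real. We axiomatize the common theory and show that it is $\Sigma^1_2$-complete.

It follows that a sentence of analysis with a realizability model relative to every real has a Heyting-valued model, and that dependent choice can be preserved. In particular, there are localic toposes satisfying the axioms of synthetic computability, and localic toposes in which the Baire space injects into the natural numbers.
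\end{abstract}

\maketitle

\section{Introduction}

Independence results in constructive analysis come from two main sources: sheaf models \cite{FH79} and realizability \cite{Hyl82,vO08}. The triposes of Hyland, Johnstone and Pitts \cite{HJP80} give one construction for localic toposes and realizability toposes, but the two kinds of model have been used for quite different purposes. For instance, one turns to realizability for a model in which the countable subsets of $\NN$ can be enumerated \cite{BR87,Bau06}, or in which $\Baire$ injects into $\NN$ \cite{Bau15}.

Trotta, Valenti and de Paiva \cite{TVP25} associated doctrines with Medvedev, Muchnik and Weihrauch reducibility, and proposed to study the toposes built from them. Their doctrines lie on both sides of this divide. The Medvedev doctrine is ordered uniformly and leads to the Kleene--Vesley realizability topos. The Muchnik doctrine is ordered pointwise and leads to the sheaf topos of Basu and Simpson \cite{BS16}. Maschio and Trotta \cite{MT25} have since constructed a topos from Bauer's extended Weihrauch degrees \cite{Bau22}, with the Kleene--Vesley topos as a subtopos. Kihara \cite{Kih22} and Ahman and Bauer \cite{AhB26} showed that the subtoposes of the latter are obtained by using extended Weihrauch predicates as oracles; see \cite{KKKN26} for related work on modified realizability.

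Every oracle thus gives a model of constructive mathematics, and the basic question about this semantics is how much it can detect. For propositional logic there are the completeness theorems of Skvortsova \cite{Skv88} for factors of the Medvedev lattice, and of Sorbi and Terwijn \cite{ST12} for factors of the Muchnik lattice. Kuyper \cite{Kuy15} looked for a first-order analogue and found a version of Tennenbaum's theorem. To our knowledge, no completeness theorem has been published for the language of analysis, where the principles of constructive reverse mathematics are stated.

In this paper we prove such a theorem (Theorem~\ref{thm:main}). For a sentence of analysis, the following are equivalent: validity in all Grothendieck toposes; validity in all subtoposes of the Muchnik topos; validity under all Weihrauch oracles that answer queries to some fixed real; validity in all triposes with access to some fixed real; and derivability in an infinitary calculus. The same equivalences hold for the models that satisfy dependent choice.

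In one direction, every independence result of analysis obtained from sheaves, on any site, can be obtained from an oracle. A single oracle refutes the validity of everything that fails in some Grothendieck topos. In the other direction, every realizability argument that relativizes can be replaced by a Heyting-valued model. So the uniformity that separates Medvedev from Muchnik reducibility is not needed for any relativizing independence result in analysis. In particular, the two principles mentioned in the first paragraph have localic models.

The proof builds on several earlier ideas. Our locale is modeled on the locale of enumerations of Joyal and Moerdijk \cite{JM90}. Related covers were used by Awodey \cite{Awo00} and by Awodey and Butz \cite{AB00} to give topological models of finitary theories with standard function types. Here the natural numbers and the Dedekind reals must be standard as well, and this requires an infinitary calculus. Calculi with infinite contexts and rules of dependent choice are studied categorically by Esp\'indola \cite{Esp19}, and countable covers also underlie the Borel topos of \cite{HLS26}. The link with computability is that an infinitary derivation is a single real, and that a tripos with access to this real can follow the derivation.

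Section~\ref{sec:triposes} contains the facts we need about triposes, and Section~\ref{sec:medvedev} describes the subtoposes of the Muchnik topos. In Section~\ref{sec:analysis} we introduce the calculus and prove its soundness. We build the localic model in Section~\ref{sec:locale}, and derive the main theorem and its consequences in Section~\ref{sec:main}. Section~\ref{sec:conclusions} closes with two questions.

\section{Triposes}\label{sec:triposes}

We work in ZFC. A \emph{real} is an element of $\Baire$; Dedekind reals are always called by their full name. We use the terminology of \cite{TVP25} for doctrines, and refer to \cite{HJP80} and \cite[Ch.~2]{vO08} for the standard facts recalled here.

\begin{definition}[tripos]
A \textbf{tripos} is a doctrine $P\colon\Set^{\mathrm{op}}\to\mathsf{Pos}$ with the following properties. Its fibres are Heyting algebras and its reindexing maps are Heyting homomorphisms. It is full existential and full universal, that is, all reindexing maps have both adjoints and these satisfy the Beck--Chevalley condition. Finally, there is a predicate on some set $\Sigma$ of which every predicate is a reindexing.
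\end{definition}

We represent predicates on $X$ by functions $X\to\Sigma$. We write $\alpha(x)\vdash_x\beta(x)$ for the order of $P(X)$, and say that the entailment holds \emph{uniformly} in $x$. Implication is represented by an operation ${\Rightarrow}\colon\Sigma\times\Sigma\to\Sigma$. There is also an operation $\forall\colon\wp(\Sigma)\to\Sigma$ such that the universal quantification of $\alpha$ along $f$ is represented by $y\mapsto\forall\{\alpha(x):f(x)=y\}$.

The topos $\Set[P]$ comes with a functor $\nabla\colon\Set\to\Set[P]$ that preserves finite limits and the initial object. The subobjects of $\nabla X$, with their first-order structure, are given by $P(X)$. The natural numbers object $\tN$ is the least subobject of $\nabla\NN$ that contains $0$ and is closed under successor.

A topos satisfies \emph{dependent choice}, $\DC$, if for every object $A$ it holds internally that, for each total relation $R$ on $A$ and each $a_0\in A$, there is a sequence starting at $a_0$ with $R(a_n,a_{n+1})$ for all $n$.

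\begin{example}\label{ex:triposes}
A frame $H$ gives the tripos $X\mapsto H^X$, whose topos is $\Sh(H)$. A partial combinatory algebra $\mathbb A$ with an elementary sub-PCA $\mathbb A'$ gives a realizability tripos. Here $\Sigma=\wp(\mathbb A)$, and $\alpha(x)\vdash_x\beta(x)$ means that one element of $\mathbb A'$ sends $\alpha(x)$ into $\beta(x)$ for every $x$. The object $\tN$ is given by the predicate $n\mapsto\{\bar n\}$, where $\bar n$ is the $n$-th numeral. The topos satisfies $\DC$, since a realizer of totality can be iterated.
\end{example}

We now say what it means for a tripos to have access to a real.

\begin{definition}[tracking]
A tripos $P$ \textbf{tracks} $z\colon\NN^k\to\NN$ if $\nabla z$ maps $\tN^k$ into $\tN$. The resulting morphism $\tN^k\to\tN$ is again denoted by $z$. A relation is tracked if its characteristic function is. We also say that $\Set[P]$ tracks $z$.
\end{definition}

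In realizability, well-founded induction is realized by a fixed-point combinator; see for example \cite{Kri01}. The next lemma builds such a combinator in an arbitrary tripos. The use of a graph model on truth values is borrowed from Miquel \cite{Miq20}.

\begin{lemma}[uniform induction]\label{lem:induction}
Let $\prec$ be a well-founded relation on a set $X$, and let $W\colon X\to\Sigma$ satisfy $\forall\{W(y):y\prec x\}\vdash_x W(x)$. Then $\top\vdash_x W(x)$.
\end{lemma}

\begin{proof}
For $a,b\subseteq\Sigma$ put $a\cdot b:=\{t\in\Sigma:(\forall b\Rightarrow t)\in a\}$. By modus ponens,
\begin{equation}\label{eq:mp}
\forall a\wedge\forall b\vdash_{a,b}\forall(a\cdot b).
\end{equation}
Define subsets of $\Sigma$ by
\begin{align*}
e&:=\{\forall b\Rightarrow W(x) : x\in X,\ \{W(y):y\prec x\}\subseteq b\subseteq\Sigma\},\\
w&:=\{\forall b\Rightarrow t : b\subseteq\Sigma,\ t\in e\cdot(b\cdot b)\},\qquad u:=w\cdot w.
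\end{align*}
The hypothesis gives $\top\vdash\forall e$. By \eqref{eq:mp} we get $\forall b\vdash_b\forall(e\cdot(b\cdot b))$. Hence $\top\vdash\forall w$, and so $\top\vdash\forall u$.

If $t\in e\cdot u$, then $(\forall w\Rightarrow t)\in w$, so $t\in u$. If $W(y)\in u$ for all $y\prec x$, then $(\forall u\Rightarrow W(x))\in e$, so $W(x)\in e\cdot u\subseteq u$. By induction on $\prec$, every $W(x)$ belongs to $u$. Therefore $\forall u\vdash_x W(x)$.
\end{proof}

A relation $\prec$ on $\tN$ in a topos is \emph{inductive} if $\prec$-induction holds internally for all subsets of $\tN$. One can then also define functions by $\prec$-recursion. A \emph{universal statement} about some number-theoretic functions is the universal closure of a quantifier-free formula in these and in primitive recursive functions.

\begin{proposition}\label{prop:tracking}
Let $P$ be a tripos.
\begin{enumerate}
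\item Every true universal statement about tracked functions holds in $\Set[P]$.
\item Every tracked well-founded relation on $\NN$ is inductive in $\Set[P]$.
\item If $P$ tracks $z$, then it tracks every total function computable from $z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\nabla$ preserves finite limits, it preserves equations and implications between equations. By induction on $\tN$, the tracked functions are therefore closed under primitive recursion as well as composition, and the primitive recursive functions have their usual internal meaning. A universal statement is equivalent to a single equation, both in $\Set$ and in $\Set[P]$. This gives (1).

For (2), let $\mathrm{Acc}$ be the least subobject of $\tN$ that contains $x$ whenever it contains all $y\in\tN$ with $y\prec x$. The internal relation $\prec$ is the restriction of $\nabla(\prec)$ to $\tN$. So the predicate $x\in\tN\to x\in\mathrm{Acc}$ on $\nabla\NN$ satisfies the hypothesis of Lemma~\ref{lem:induction}. Hence $\mathrm{Acc}=\tN$.

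For (3), it remains to treat a total function $g(n)=\mu k.\,h(n,k)=0$ with $h$ tracked. Put $\langle n,k+1\rangle\prec\langle n,k\rangle$ when $h(n,i)\neq0$ for all $i\le k$. This relation is tracked and well-founded. Induction along it shows in $\Set[P]$ that, for each $n\in\tN$, the function $h(n,\cdot)$ has a least zero $k\in\tN$. The statement ``if $k$ is the least zero of $h(n,\cdot)$, then $g(n)=k$'' is a true implication between equations. Thus $\nabla g(n)=k\in\tN$.
\end{proof}

\section{Medvedev toposes}\label{sec:medvedev}

We take the doctrines of \cite{TVP25} over Kleene's second model, with the computable reals as elementary sub-PCA. We reverse their orders, so that a harder problem entails an easier one. The Medvedev doctrine then becomes a realizability tripos with $\Sigma=\wp(\Baire)$. Its topos is the Kleene--Vesley topos $\KV$.

A \emph{local operator} is a map $j\colon\wp(\Baire)\to\wp(\Baire)$ such that, uniformly in $A$ and $B$,
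\begin{equation}\label{eq:local}
A\vdash jA\qquad\text{and}\qquad jA\wedge(A\Rightarrow jB)\vdash jB.
\end{equation}
It defines a new tripos, in which $\alpha$ entails $\beta$ when $\alpha(x)\vdash_x j\beta(x)$. The topos of this tripos is a subtopos of $\KV$, and all subtoposes arise in this way. We write $j\le j'$ if $jA\vdash_A j'A$. Larger operators give smaller subtoposes.

\begin{definition}[oracle topos]
Let $f\colon\Baire\to\wp\wp(\Baire)$ be an extended Weihrauch predicate. Let $j_f$ be the least local operator $j$ for which there is a computable $e$ such that $e\cdot p\in jA$ whenever $A\in f(p)$. The topos of the corresponding tripos is the \textbf{oracle topos} $\KV_f$.
\end{definition}

The operator $j_f$ exists, and the elements of $j_fA$ can be described as programs that find an element of $A$ after finitely many adaptive calls to $f$ \cite{Kih22,AhB26}. Every local operator $j$ is equivalent to some $j_f$: take $f(p):=\{A:p\in jA\}$. Sheafification preserves the natural numbers. So $\KV_f$ tracks $z$ exactly when some computable $e$ satisfies $e\cdot\bar n\in j_f\{\overline{z(n)}\}$ for all $n$, that is, when queries to $z$ can be answered with the help of $f$.

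\subsection{Muchnik toposes}
Let $j_wA$ be the set of reals that compute an element of $A$. This is a local operator, and $\alpha(x)\vdash_xj_w\beta(x)$ holds if and only if $\alpha(x)\subseteq j_w\beta(x)$ for every $x$. Its tripos is therefore the reversed Muchnik doctrine, which is the tripos of the frame $\mathrm{Up}(\mathcal D)$ of upward closed sets of Turing degrees. The topos $\Sh(\mathrm{Up}(\mathcal D))$ is the \textbf{Muchnik topos} of \cite{BS16}.

\begin{theorem}[Muchnik representation]\label{thm:muchnik}
\leavevmode
\begin{enumerate}
\item An oracle topos tracks every real if and only if it is a subtopos of the Muchnik topos.
\item Up to equivalence, the subtoposes of the Muchnik topos are the toposes $\Sh(H)$, where $H$ is a frame with a base of size at most $2^{\aleph_0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Since $j_w\{\bar k\}=\Baire$ for all $k$, every operator above $j_w$ tracks all reals. Conversely, suppose that $j$ tracks all reals, and let $Z_e$ be the set of reals tracked by the computable element $e$. If all the sets $\{z(n):z\in Z_e\}$ were finite, diagonalization would give a real outside every $Z_e$. So some computable real lies in $j\{\bar k\}$ for all $k$ in an infinite set $I$. Some real maps $I$ onto $\NN$, and this real is tracked. By \eqref{eq:local}, there is then a computable $c$ that lies in $j\{\bar k\}$ for every $k\in\NN$.

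Let $\eta$ realize $A\vdash_AjA$. From a real $p$ we can compute a real $d_p$ representing the partial map $\bar k\mapsto\eta\cdot\Phi_k(p)$, where $\Phi_k$ is the $k$-th Turing functional. If $p\in j_wA$, then for some $k$ we have both $d_p\in(\{\bar k\}\Rightarrow jA)$ and $c\in j\{\bar k\}$. The realizer of \eqref{eq:local} does not depend on $k$, and it turns $\langle c,d_p\rangle$ into an element of $jA$. Hence $j_w\le j$.

(2) Subtoposes of $\Sh(\mathrm{Up}(\mathcal D))$ correspond to quotient frames of $\mathrm{Up}(\mathcal D)$. In each quotient, the images of the cones form a base of size at most $2^{\aleph_0}$.

Conversely, let $B$ be a base of $H$ of that size. By the theorems of Kuratowski--Ulam and Mycielski \cite[8.41, 19.1]{Kec95}, there are $g_b\in2^\NN$, for $b\in B$, such that every tuple with distinct indices is $1$-generic relative to any finitely many of the others. For finite $F\subseteq B$, let $g_F$ be the degree of the join of the $g_b$ with $b\in F$.

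A real below both $g_F$ and $g_G$ is below $g_{F\cap G}$. Indeed, fix the two computations. By genericity over $g_{F\cap G}$, the remaining oracles have initial segments with no extensions on which the computations disagree. The real is then found from $g_{F\cap G}$ by searching for extensions on which the first computation converges.

So if a degree $d$ is below some $g_F$, there is a least such $F$, which we call $F(d)$. Put $v(d):=\bigwedge F(d)$ in this case, and $v(d):=0$ otherwise. Then $v(\mathbf 0)=1$ and $v(d\vee d')=v(d)\wedge v(d')$. It follows that $U\mapsto\bigvee_{d\in U}v(d)$ is a frame homomorphism $\mathrm{Up}(\mathcal D)\to H$. It sends the cone above $g_b$ to $b$, so it is surjective.
\end{proof}

\section{Doctrines for analysis}\label{sec:analysis}

We first fix the language. Besides the usual finite types, it allows functions on definable subsets.

\begin{definition}[language of analysis]
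The \textbf{types} and the \textbf{formulas of analysis} are defined simultaneously. There are types $\tN$ and $\tR$. If $\psi(x)$ is a formula in one free variable and $\tau$ is a type, then $\psi\to\tau$ is a type. The atomic formulas are:
\begin{itemize}
\item equalities between variables of the same type;
\item primitive recursive relations between variables of type $\tN$;
\item $f(x)=y$, for $f$ of type $\psi\to\tau$ and $x,y$ of the matching types;
\item $n\in r$, for $n$ of type $\tN$ and $r$ of type $\tR$.
\end{itemize}
Formulas are built from these with the finitary first-order connectives and quantifiers.
\end{definition}

When $\psi(x)$ is $\top$ and $x$ has type $\sigma$, we obtain the ordinary function type $\sigma\to\tau$. In a topos we always use the standard interpretation. Thus $\tN$ is the natural numbers object, $\psi\to\tau$ is the exponential with domain $\{x:\psi(x)\}$, and $\tR$ is the object of Dedekind reals. For a fixed primitive recursive enumeration $(q_k)$ of $\mathbb Q$ without repetitions, $2k\in r$ means $q_k<r$ and $2k+1\in r$ means $r<q_k$.

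Each type $\sigma\neq\tN$ is the object of all relations that satisfy a first-order condition $K_\sigma$. The condition $K_{\psi\to\tau}(\theta)$ says that $\theta$ is single-valued with domain $\psi$. The condition $K_\tR(\theta)$ says that $\theta$ codes an inhabited, rounded, disjoint and located cut. In both cases we write $\vec u\in v$ for the corresponding atomic formula.

A \emph{fragment} consists of finitely many types, including $\tN$, and finitely many primitive recursive relations. Together with each type $\sigma\neq\tN$, it must contain everything that occurs in $K_\sigma$. Every sentence lies in a fragment. We fix a fragment until the end of Section~\ref{sec:locale}.

\subsection{The infinitary calculus}
Take a set $V_\sigma$ of $\aleph_1$ variables for each type $\sigma$ of the fragment. A \emph{context} is a countable set of variables. A \emph{renaming} is any type-preserving map between contexts.

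\begin{definition}[infinitary formulas]
The \textbf{formulas in context $X$} are generated as follows:
\begin{itemize}
\item the atomic formulas with variables in $X$, and new atomic formulas $x=\bar k$ for $x\in X$ of type $\tN$ and $k\in\NN$;
\item $\alpha\to\beta$, $\bigwedge_{i\in I}\alpha_i$ and $\bigvee_{i\in I}\alpha_i$, for $I\subseteq\NN$ and formulas in context $X$;
\item $\alpha[\rho]$, for $\alpha$ in context $Y$ and a renaming $\rho\colon Y\to X$;
\item $\exists Y\alpha$ and $\forall Y\alpha$, for a context $Y$ disjoint from $X$ and $\alpha$ in context $X\cup Y$.
\end{itemize}
\end{definition}

Here substitution is a formal constructor. Substitution along an inclusion is called \emph{weakening}, and we omit it from the notation. There are $2^{\aleph_0}$ formulas in total.

\begin{definition}[infinitary analysis]
The calculus $\IA$ derives sequents $\alpha\vdash_X\beta$ between formulas in the same context. A formula $\beta$ listed as an axiom stands for $\top\vdash_X\beta$.
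\begin{itemize}
\item[(L)] Reflexivity, cut, and monotonicity of substitution. The two-way rules that make $\bigwedge$, $\bigvee$ and $\to$ into meets, joins and Heyting implication, and that make $\exists Y$ and $\forall Y$ left and right adjoint to weakening.
\item[(S)] $\alpha[\mathrm{id}]\eqv\alpha$ and $\alpha[\rho][\rho']\eqv\alpha[\rho'\circ\rho]$. Up to $\eqv$, substitution acts as usual on atomic formulas and commutes with the connectives. For a quantifier $Q$ and a bijective renaming $\pi\colon Y\to Y'$, with $Y'$ disjoint from the codomain of $\rho$, we have $(QY\alpha)[\rho]\eqv QY'(\alpha[\rho\cup\pi])$.
\item[(E)] The axioms $x=x$ and $\exists Y\,\top$, and the sequents $x=y\wedge\alpha\vdash\alpha[y/x]$.
\item[(N)] The axioms $\bigvee_kx=\bar k$, \ $\exists!x\,(x=\bar k)$, and $\neg(x=\bar k\wedge x=\bar l)$ for $k\ne l$. For each primitive recursive relation $R$ of the fragment, the axiom $R(\vec x)\leftrightarrow\bigvee_{\vec k\in R}\bigwedge_ix_i=\bar k_i$.
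\item[(C)] For $v$ of type $\sigma\neq\tN$, and every infinitary formula $\theta$ whose context omits $v$, the axioms
\[K_\sigma(\,\cdot\in v)\qquad\text{and}\qquad K_\sigma(\theta)\to\exists!v\,\forall\vec u\,(\vec u\in v\leftrightarrow\theta(\vec u)).\]
\end{itemize}
The calculus $\IAT$ has one more rule.
\begin{itemize}
\item[(T)] Let $X_0\subseteq X_1\subseteq\cdots$ have union $X$. From $\alpha_n\vdash_{X_n}\exists(X_{n+1}\setminus X_n)\,\alpha_{n+1}$ for all $n$, infer $\alpha_0\vdash_{X_0}\exists(X\setminus X_0)\bigwedge_n\alpha_n$.
\end{itemize}
\end{definition}

Modulo $\eqv$, the formulas form a pure existential and pure universal doctrine with equality, over the opposite of the category of contexts and renamings. Its fibres are countably complete Heyting algebras. So ordinary intuitionistic reasoning, including the Frobenius law, is available in the calculus.

\subsection{Soundness}
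A derivation is a countable well-founded tree. It involves countably many variables, contexts, renamings, formulas and nodes, and we number each of these collections. A \emph{code} of the derivation is a real that lists the following tables:
\begin{itemize}
\item the type of each variable and the members of each context;
\item the domain, codomain and values of each renaming;
\item the context, principal constructor and immediate constituents of each formula;
\item the sequent, the premises and the rule at each node, with the data that match the pattern of the rule. These data include $\pi^{-1}$ for (S), and the stage at which each variable enters $X$ for (T).
\end{itemize}
There are finitely many rule patterns. With these witnesses supplied, the local correctness of the tables is a finite conjunction of universal statements. The only other requirements on a code are that the relations ``is an immediate subformula of'' and ``is a premise of'' be well-founded. Hence the codes of derivations of a sentence $\varphi$ of analysis form a $\Pi^1_1$ set, uniformly in $\varphi$.

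\begin{theorem}[soundness]\label{thm:sound}
Let $z$ be a code of an $\IA$-derivation of a sentence $\varphi$ of analysis. Let $\mathcal E$ be a Grothendieck topos, or the topos of a tripos that tracks $z$. Then $\varphi$ holds in $\mathcal E$. The same is true for $\IAT$ if $\mathcal E$ satisfies $\DC$.
\end{theorem}

\begin{proof}
In $\mathcal E$ the tables are functions on $\tN$ that satisfy the correctness statements, and the two relations above are inductive. For a tripos this is Proposition~\ref{prop:tracking}. In a Grothendieck topos it can be checked one numeral at a time, because $\tN$ is the coproduct of the numerals.

We now argue inside $\mathcal E$. Each numbered context $X$ is a decidable subset of $\tN$. An \emph{assignment} on $X$ consists, for each type $\sigma$, of a function from the variables of type $\sigma$ in $X$ to the standard interpretation of $\sigma$. Since the fragment has finitely many types, the assignments form an object. By recursion on the subformula relation, we define the set of assignments $a$ that satisfy each numbered formula:
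\begin{itemize}
\item atomic formulas have their standard meaning, and $x=\bar k$ means $a(x)=k$;
\item $\to$ is implication, and $\bigwedge_{i\in I}$ and $\bigvee_{i\in I}$ are quantifiers over the decidable set $I\subseteq\tN$;
\item $a$ satisfies $\alpha[\rho]$ if $a\circ\rho$ satisfies $\alpha$;
\item $a$ satisfies $\exists Y\alpha$, or $\forall Y\alpha$, if some, or every, extension of $a$ to $Y$ satisfies $\alpha$.
\end{itemize}
Call a sequent \emph{true} if every assignment that satisfies its left side satisfies its right side.

Each rule preserves truth, as one sees by unfolding a bounded number of these clauses. For (L) this is intuitionistic logic. For (S) we use associativity of composition, and the bijection induced by $\pi$ between the extensions of $a$ to $Y'$ and those of $a\circ\rho$ to $Y$. For (E), note that $a(x)=a(y)$ implies $a\circ[y/x]=a$, and that each type has a zero element with which to extend an assignment. The axioms (N) are immediate. For (C), the tuples $\vec u$ that satisfy $\theta$ under $a$ form a relation, and $\sigma$ is interpreted by all relations that satisfy $K_\sigma$.

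For (T), consider the object of triples consisting of an instance of the rule with true premises, a number $n$, and an assignment satisfying its formula $\alpha_n$. Applying $\DC$ to this object extends any $a_0$ that satisfies $\alpha_0$ to a chain $a_0\subseteq a_1\subseteq\cdots$ in which $a_n$ satisfies $\alpha_n$. The union of the chain satisfies $\bigwedge_n\alpha_n$.

By induction on the premise relation, every sequent of the derivation is true. Finally, an external induction on the finitely many subformulas of $\varphi$ shows that their satisfaction agrees with their standard interpretation.
\end{proof}

\section{The localic model}\label{sec:locale}

We now construct a locale in which only the derivable sentences of the fragment hold. The main point is that all its functions and Dedekind reals are definable by infinitary formulas. In this section $\vdash$ refers to either $\IA$ or $\IAT$.

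\begin{definition}[conditions]
A \textbf{condition} is a pair $p=(X_p,\alpha_p)$ consisting of a context and a formula in that context. We put $c\le p$ if $X_p\subseteq X_c$ and $\alpha_c\vdash\alpha_p$. For $X\subseteq X_c$, we write $c\res X$ for the formula $\exists(X_c\setminus X)\,\alpha_c$.
\end{definition}

Conditions have finite meets, given by $c\wedge d=(X_c\cup X_d,\alpha_c\wedge\alpha_d)$. If $X_c\cap X_d=X$, then (S) and the Frobenius law give
\begin{equation}\label{eq:amalg}
(c\wedge d)\res X_d\eqv(c\res X)\wedge\alpha_d,\qquad(c\wedge d)\res X\eqv(c\res X)\wedge(d\res X).
\end{equation}

\begin{definition}[covers]
Let $W$ be a context. A \textbf{$W$-family for $p$} is a countable, possibly empty, family of conditions $c_i\le p$ such that
\[X_{c_i}\cap W\subseteq X_p\ \text{ for all $i$},\qquad\alpha_p\vdash\bigvee_ic_i\res X_p.\]
A downward closed set of conditions \textbf{covers} $p$ if it contains a $W$-family for $p$ for every context $W$.
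\end{definition}

This is a Grothendieck topology on the preorder of conditions. First, $\{p\}$ is a $W$-family for $p$. Second, if $d\le p$ and $(c_i)$ is a $(W\cup X_d)$-family for $p$, then $(c_i\wedge d)$ is a $W$-family for $d$ by \eqref{eq:amalg}. Third, if $(c_i)$ is a $W$-family for $p$ and each $(c_{ik})_k$ is a $W$-family for $c_i$, then $(c_{ik})_{i,k}$ is a $W$-family for $p$.

Let $H$ be the frame of downward closed sets that contain every condition they cover. Write $[p]$, or $[X_p,\alpha_p]$, for the least element of $H$ containing $p$. These elements form a base of size at most $2^{\aleph_0}$, and $p\mapsto[p]$ preserves finite meets. For downward closed $S$, we have $[p]\le\bigvee_{c\in S}[c]$ exactly when $S$ covers $p$. Put $E(v):=[\{v\},\top]$.

\begin{lemma}\label{lem:basic}
Let $X$ be a context.
\begin{enumerate}
\item $[X,\alpha]\le[X,\beta]$ if and only if $\alpha\vdash_X\beta$.
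\item $[X,\bigvee_i\alpha_i]=\bigvee_i[X,\alpha_i]$, and $[X,\alpha\to\beta]=[X,\top]\wedge([X,\alpha]\Rightarrow[X,\beta])$.
\item If $y\notin X$ has type $\sigma$ and $\alpha(y)$ is in context $X\cup\{y\}$, then
\begin{align*}
[X,\exists y\,\alpha]&=\bigvee_{v\in V_\sigma}[X\cup\{v\},\alpha(v)],\\
[X,\forall y\,\alpha]&=[X,\top]\wedge\bigwedge_{v\in V_\sigma}\bigl(E(v)\Rightarrow[X\cup\{v\},\alpha(v)]\bigr).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $[X,\alpha]\le[X,\beta]$, there are $c_i\le(X,\beta)$ with $\alpha\vdash\bigvee_ic_i\res X$. Each $c_i\res X$ entails $\beta$. The converse is clear.

(2) The conditions $(X,\alpha_i)$ form a $W$-family for $(X,\bigvee_i\alpha_i)$ for every $W$. For implication, the inequality $\le$ is modus ponens. The right side is a join of elements $[Y,\gamma]$ with $X\subseteq Y$ and $[Y,\gamma\wedge\alpha]\le[Y,\beta]$. By (1), each of these has $\gamma\vdash_Y\alpha\to\beta$.

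(3) The entailments $\alpha(v)\vdash\exists y\,\alpha$ and $\forall y\,\alpha\vdash\alpha(v)$ give one inequality in each line. For $v\notin X\cup W$, the single condition $(X\cup\{v\},\alpha(v))$ is a $W$-family for $(X,\exists y\,\alpha)$. This proves the first line. For the second, let $[Y,\gamma]$ be below the right side, with $X\subseteq Y$, and choose $v\notin Y$. By (1) we have $\gamma\vdash_{Y\cup\{v\}}\alpha(v)$, and so $\gamma\vdash_Y\forall y\,\alpha$.
\end{proof}

We present the objects of $\Sh(H)$ as $H$-valued sets \cite{FS79}, and all $H$-valued relations are understood to be strict and extensional. Let $M_\sigma$ be the set $V_\sigma$ with equality $\sem{u=v}:=[\{u,v\},u=v]$. Interpret each atomic formula $A(\vec u)$ by $[\{\vec u\},A(\vec u)]$. This defines a first-order structure $M$ in $\Sh(H)$.

More generally, a formula $\theta$ in context $X\cup\{\vec y\}$ gives the relation $\vec u\mapsto[X\cup\{\vec u\},\theta(\vec u)]$ on $M$. We call such relations \emph{definable over $X$}. Let $\chi$ be a finitary first-order combination of atomic formulas and relations definable over $X$. Induction on $\chi$, using Lemma~\ref{lem:basic}, gives
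\begin{equation}\label{eq:truth}
[Y,\top]\wedge\sem{\chi(\vec u)}=[Y,\chi(\vec u)]\qquad\text{whenever }X\cup\{\vec u\}\subseteq Y.
\end{equation}

By (N) and Lemma~\ref{lem:basic}(2), the subobjects $\{x:x=\bar k\}$ are pairwise disjoint singletons that cover $M_\tN$. So $M_\tN$ is the natural numbers object, and the relations of the fragment have their standard meaning on it. We turn to the other types.

\subsection{Cuts and functions}

\begin{lemma}[definability of cuts]\label{lem:cuts}
Let $p=(X,\alpha)$, and let $L_q,U_q\le[p]$, for $q\in\mathbb Q$, form a Dedekind cut over $[p]$. Then each $L_q$ and each $U_q$ has the form $[X,\theta]$. Hence the cut, as a relation on $M_\tN$, is definable over $X$.
\end{lemma}

\begin{proof}
We claim that if $q<s$, $c\le p$ and $c\in L_s$, then the condition $c':=(X,c\res X)$ belongs to $L_q$. By locatedness, $L_q\cup U_s$ covers $p$. Given $W$, choose in it a $(W\cup X_c)$-family $(d_i)$ for $p$. If $d_i\in U_s$, then $[c\wedge d_i]\le L_s\wedge U_s=0$. In that case $(c\res X)\wedge(d_i\res X)\vdash\bot$, by Lemma~\ref{lem:basic} and \eqref{eq:amalg}. So the conditions $d_i\wedge c'$ with $d_i\in L_q$ form a $W$-family for $c'$. Thus $L_q$ covers $c'$, which proves the claim. The symmetric claim holds for the upper cut.

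Now let $q<r$, and choose $q<s<t<r$. Take an $\emptyset$-family $(c_i)$ for $p$ in $L_s\cup U_t$, and put
\[\lambda_{qr}:=\bigvee_{c_i\in L_s}c_i\res X,\qquad\upsilon_{qr}:=\bigvee_{c_i\in U_t}c_i\res X.\]
Then $\alpha\vdash\lambda_{qr}\vee\upsilon_{qr}$. By the claims, $[X,\lambda_{qr}]\le L_q$ and $[X,\upsilon_{qr}]\le U_r$. Disjointness now gives $L_r\le[X,\lambda_{qr}]$ and $U_q\le[X,\upsilon_{qr}]$. Since the cut is rounded,
\[L_q=\Bigl[X,\bigvee_{r>q}\lambda_{qr}\Bigr],\qquad U_r=\Bigl[X,\bigvee_{q<r}\upsilon_{qr}\Bigr].\]
Finally, if $[X,\theta_k]$ is the value of the coded cut at $k$, then $\bigvee_k(n=\bar k\wedge\theta_k)$ defines it.
\end{proof}

\begin{lemma}[definability of elements]\label{lem:elements}
Let $p=(X,\alpha)$. Let $F$ be a unary relation on $M_\tau$ such that $\bigvee_vF(v)=[p]$ and $F(v)\wedge F(w)\le\sem{v=w}$ for all $v,w$. Then $F$ is definable over $X$.
\end{lemma}

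\begin{proof}
Call $(c,v)$ a \emph{witness} if $c\le p$, $v\in X_c$ and $c\in F(v)$. Each $F(v)$ is the join of the $[c]$ for which $(c,v)$ is a witness. So the conditions that occur in witnesses cover $p$. For a witness $(c,v)$ and a fresh variable $y$, put
\[\theta_{c,v}(y):=\exists(X_c\setminus X)\,(\alpha_c\wedge y=v).\]
We claim that any two witnesses $(c,v)$ and $(d,w)$ satisfy
\begin{equation}\label{eq:single}
\theta_{c,v}(y)\wedge\theta_{d,w}(y')\vdash y=y'.
\end{equation}
Lemma~\ref{lem:basic}(1) gives $\alpha_c\wedge\alpha_d\vdash v=w$. If $X_c\cap X_d=X$, then \eqref{eq:single} follows by \eqref{eq:amalg}. In general, choose witnesses $(e_i,u_i)$ such that $(e_i)$ is an $(X_c\cup X_d)$-family for $p$. Then $\theta_{c,v}(y)$ entails $\alpha$, which entails $\bigvee_i\exists y''\,\theta_{e_i,u_i}(y'')$. The case already proved gives $y=y''$ and $y'=y''$, and the claim follows.

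Fix witnesses $(c_i,v_i)$ such that $(c_i)$ is an $\emptyset$-family for $p$. Let $\theta:=\bigvee_i\theta_{c_i,v_i}$, and let $F'$ be the relation defined by $\theta$. Then $\exists y\,\theta\eqv\alpha$, and $F'$ is single-valued by \eqref{eq:single}. For any witness $(c,v)$, the formula $\alpha_c$ entails both $\theta_{c,v}(v)$ and $\exists y\,\theta$. By \eqref{eq:single}, it entails $\theta(v)$. Hence $F(v)\le F'(v)$ for all $v$. Conversely,
\[F'(v)=\bigvee_w\bigl(F'(v)\wedge F(w)\bigr)\le\bigvee_w\bigl(\sem{v=w}\wedge F(w)\bigr)\le F(v).\qedhere\]
\end{proof}

\begin{lemma}[definability of functions]\label{lem:functions}
Let $p=(X,\alpha)$, and let $G$ be a binary relation on $M$ with values below $[p]$. If $[p]\le\sem{K_{\psi\to\tau}(G)}$, then $G$ is definable over $X$.
\end{lemma}

\begin{proof}
Let $x\notin X$. By \eqref{eq:truth}, we have $\bigvee_vG(x,v)=[X\cup\{x\},\alpha\wedge\psi(x)]$. Lemma~\ref{lem:elements} gives a formula $\theta_x(x,y)$ that defines $G(x,\cdot)$ over $X\cup\{x\}$. For distinct $x,x'\notin X$ and fresh $y$, extensionality of $G$ and Lemma~\ref{lem:basic}(1) give
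\[x=x'\wedge\theta_x(x,y)\ \eqv\ x=x'\wedge\theta_{x'}(x',y).\]
Substituting $x'$ for $x$, we get $\theta_x(x',y)\eqv\theta_{x'}(x',y)$. So there is one relation $G'$, definable over $X$, with $G(x,v)=G'(x,v)$ for all $x\notin X$ and all $v$.

Now let $u\in X$. The elements $[X\cup\{x\},x=u]$ with $x\notin X$ have join $[X,\top]$. Below each of them, $G(u,v)$ and $G'(u,v)$ agree by extensionality. Hence $G=G'$.
\end{proof}

\begin{theorem}[localic model]\label{thm:locale}
A sentence of the fragment holds in $\Sh(H)$, under the standard interpretation, if and only if it is derivable.
\end{theorem}

\begin{proof}
We show by induction on $\sigma$ that $M_\sigma$ is isomorphic to the standard interpretation of $\sigma$, compatibly with the atomic formulas. We have seen this for $\tN$. For $\sigma\neq\tN$, the axioms (C) and equation \eqref{eq:truth} show that $v\mapsto\{\vec u:\vec u\in v\}$ is a monomorphism from $M_\sigma$ to the object of relations satisfying $K_\sigma$. By the induction hypothesis, this object is the standard interpretation of $\sigma$. A section of it over $[p]$ is definable over $X_p$, by Lemma~\ref{lem:cuts} or Lemma~\ref{lem:functions}. By (C) and \eqref{eq:truth}, that section is locally in the image of $M_\sigma$. So the monomorphism is an isomorphism.

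The truth value of a sentence $\varphi$ is therefore $[\emptyset,\varphi]$. By Lemma~\ref{lem:basic}(1), it equals $1$ exactly when $\top\vdash\varphi$.
\end{proof}

\subsection{Dependent choice}

\begin{proposition}\label{prop:dc}
If $H$ is built from $\IAT$, then $\Sh(H)$ satisfies $\DC$.
\end{proposition}

\begin{proof}
Call $d$ a \emph{$W$-extension} of $p$ if $\{d\}$ is a $W$-family for $p$. We first show that if $S$ covers $p$, then $p$ has a $W$-extension $d$ such that $[d]$ is a disjoint join of elements $[d_i]$ with $d_i\in S$. Take a $W$-family $(c_i)_{i\in I}$ for $p$ in $S$, with $I\subseteq\NN$, and a fresh variable $m\notin W$ of type $\tN$. Put
\[Y:=X_p\cup\{m\}\cup\bigcup_iX_{c_i},\qquad d_i:=(Y,\ m=\bar\imath\wedge\alpha_{c_i}),\qquad d:=\Bigl(Y,\bigvee_i\alpha_{d_i}\Bigr).\]
The $[d_i]$ are pairwise disjoint by (N), and their join is $[d]$. By (E) and (N), we have $c_i\res X_p\vdash d_i\res X_p$. So $d$ is a $W$-extension of $p$.

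Let $A$ be a sheaf, let $R$ be a relation on $A$ that is total over $[p_0]$, and let $a_0\in A([p_0])$. Fix $W$. Suppose that $p_n\le p_0$ and $a_n\in A([p_n])$ are given. The conditions below $p_n$ over which some section $b$ satisfies $R(a_n,b)$ cover $p_n$. By the first paragraph, and by gluing over a disjoint join, there are a $W$-extension $p_{n+1}$ of $p_n$ and a section $a_{n+1}\in A([p_{n+1}])$ with $R(a_n,a_{n+1})$.

By (T), the condition $p_\infty:=(\bigcup_nX_{p_n},\bigwedge_n\alpha_{p_n})$ is a $W$-extension of $p_0$. Over $[p_\infty]$, the sections $a_n$ form the required sequence. Since $W$ was arbitrary, the conditions over which such a sequence exists cover $p_0$.
\end{proof}

\section{Completeness of Weihrauch oracles}\label{sec:main}

We can now compare the two semantics.

\begin{theorem}[completeness]\label{thm:main}
Let $\varphi$ be a sentence of analysis, and fix any fragment containing it. The following are equivalent.
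\begin{enumerate}
\item $\varphi$ is derivable in $\IA$.
\item $\varphi$ holds in every Grothendieck topos.
\item $\varphi$ holds in every subtopos of the Muchnik topos.
\item There is a real $z$ such that $\varphi$ holds in every oracle topos that tracks $z$.
\item There is a real $z$ such that $\varphi$ holds in the topos of every tripos that tracks $z$.
\end{enumerate}
The five statements are also equivalent if $\IA$ is replaced by $\IAT$ and only toposes satisfying $\DC$ are considered.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:sound}, (1) implies (2) and (5). Clearly (2) implies (3), and (5) implies (4). By Theorem~\ref{thm:muchnik}(1), (4) implies (3).

Assume (3), and let $H$ be the frame of Section~\ref{sec:locale}. It has a base of size at most $2^{\aleph_0}$, so $\Sh(H)$ is equivalent to a subtopos of the Muchnik topos by Theorem~\ref{thm:muchnik}(2). In the case of $\IAT$, it satisfies $\DC$ by Proposition~\ref{prop:dc}. Thus $\varphi$ holds in $\Sh(H)$, and Theorem~\ref{thm:locale} gives (1).
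\end{proof}

We call a sentence \emph{sheaf-valid} if it holds in every Grothendieck topos.

\begin{corollary}[a complete oracle]
There is an extended Weihrauch predicate $f$ such that the sentences of analysis that hold in $\KV_f$ are exactly the sheaf-valid ones.
\end{corollary}

\begin{proof}
Take the product of the frames $H$ for $\IA$ over the countably many fragments. A sentence holds in the sheaves on the product if and only if it holds in the sheaves on each factor. The product has a base of size at most $2^{\aleph_0}$, so Theorem~\ref{thm:muchnik} applies.
\end{proof}

For the construction of models, the following form of the theorem is the most convenient.

\begin{corollary}[transfer]\label{cor:transfer}
For a sentence $\varphi$ of analysis, the following are equivalent.
\begin{enumerate}
\item For every real $z$, there is a tripos that tracks $z$ and whose topos is non-degenerate and satisfies $\varphi$.
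\item Some non-degenerate Grothendieck topos satisfies $\varphi$.
\item Some non-degenerate subtopos of the Muchnik topos satisfies $\varphi$.
\end{enumerate}
The same holds if all the toposes are required to satisfy $\DC$.
\end{corollary}

\begin{proof}
If (1) or (2) holds, then by Theorem~\ref{thm:main} the sentence $\neg\varphi$ fails in some subtopos of the Muchnik topos. The open subtopos determined by the truth value of $\varphi$ is non-degenerate and satisfies $\varphi$. Open subtoposes inherit $\DC$. Conversely, a topos as in (3) is a Grothendieck topos and tracks every real.
\end{proof}

\subsection{The strength of the oracle}
Some hypothesis on the oracle is needed in Theorem~\ref{thm:main}(4), and we can say exactly how strong the real must be. We use the Novikov--Kond\^o--Addison theorem \cite[4E]{Mos09}: every non-empty $\Pi^1_1$ set of reals has an element whose singleton is $\Pi^1_1$, and such an element is $\Delta^1_2$.

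\begin{theorem}[threshold]\label{thm:threshold}
\leavevmode
\begin{enumerate}
\item The set of sheaf-valid sentences is $\Sigma^1_2$-complete.
\item The sentences that hold in all oracle toposes tracking $z$ are exactly the sheaf-valid ones if and only if $z$ computes every $\Delta^1_2$ real.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The existence of a code of a derivation is a $\Sigma^1_2$ condition. For hardness, every $\Sigma^1_2$ statement can be effectively put in the form
\[\chi:=\exists f\,\forall g\,\exists n\,R(f\res n,g\res n),\]
with $R$ primitive recursive and $f,g$ of type $\tN\to\tN$. If $\chi$ is sheaf-valid, then it holds in $\Set$.

Conversely, let $f$ witness $\chi$ in $\Set$. For finite sequences $s,t$, put $t\prec s$ if $t$ extends $s$ by one entry and $R(f\res n,s\res n)$ fails for all $n\le|s|$. This relation is well-founded and computable from $f$, so it is inductive in the topos of any tripos that tracks $f$. There, $\prec$-induction on $s$ shows that every $g$ extending $s$ satisfies $\exists n\,R(f\res n,g\res n)$. By Theorem~\ref{thm:main}, $\chi$ is sheaf-valid.

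(2) For any $z$, a sentence that holds in all oracle toposes tracking $z$ is sheaf-valid. Suppose that $z$ computes every $\Delta^1_2$ real. A sheaf-valid sentence has a derivation with a $\Delta^1_2$ code. Every tripos that tracks $z$ also tracks this code, by Proposition~\ref{prop:tracking}(3). So Theorem~\ref{thm:sound} applies.

For the converse, let $x$ be a $\Delta^1_2$ real. Then $\{x\}$ is the projection of a $\Pi^1_1$ set, so $x$ is computable from a real $f_0$ whose singleton is $\Pi^1_1$. Choose $\chi$ as above with $f_0$ as its only witness. It is sheaf-valid. The local operator $A\mapsto(\{z\}\Rightarrow A)$ gives the realizability topos of Kleene's second model with the $z$-computable reals as sub-PCA. This oracle topos tracks $z$, so by assumption it satisfies $\chi$. In it, $\tN\to\tN$ is the whole Baire space, with each real realized by itself. A realizer of $\chi$ therefore computes a true witness of $\chi$. Hence $z$ computes $f_0$, and so it computes $x$.
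\end{proof}

By Shoenfield's absoluteness theorem, it follows that the set of sheaf-valid sentences is the same in the universe, in $L$, and in every forcing extension.

\subsection{Some applications}
Church's thesis fails in every non-degenerate Grothendieck topos, because non-computable reals are present there. Its relativization behaves differently. Write $\varphi^g_e$ for the $e$-th partial function computable from $g$.

\begin{corollary}[recursive mathematics in sheaves]\label{cor:russ}
There is a non-degenerate localic topos that satisfies $\DC$, Markov's principle, and
\begin{equation}\label{eq:ct}
\exists g\in\tN^\tN\ \forall f\in\tN^\tN\ \exists e\in\tN\ (f=\varphi^g_e).
\end{equation}
One can also require that all functions $\tR\to\tR$ be continuous, and that some infinite decidable binary tree have no infinite path.
\end{corollary}

\begin{proof}
The realizability topos of Kleene's first model relative to $z$ tracks $z$ and satisfies $\DC$. It satisfies the finitely many sentences listed, with $g=z$, by relativizing the usual proofs for the effective topos \cite{Hyl82}, \cite[Ch.~3]{vO08}. Apply Corollary~\ref{cor:transfer} to their conjunction.
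\end{proof}

Under \eqref{eq:ct}, the sequence $(\varphi^g_e)_e$ lists all partial functions on $\tN$ with countable domain. With dependent choice and Markov's principle, this gives the axioms from which Bridges and Richman develop Russian constructive mathematics \cite{BR87}, and Bauer develops synthetic computability \cite{Bau06}. Both theories therefore have Heyting-valued models. The locale has no points, since at a point $g$ would give a real that computes all reals.

\begin{corollary}[an injection of the Baire space]
There is a non-degenerate localic topos that satisfies $\DC$ and in which there is an injection $\tN^\tN\to\tN$.
\end{corollary}

\begin{proof}
Consider the realizability topos of infinite time Turing machines with the real $z$ on an extra tape. It tracks $z$ and satisfies $\DC$. Bauer's injection \cite{Bau15} works in it as follows. Given an index of a total function, write out all its values. Then run all programs in parallel until one halts with the same sequence as output, and return the least program among the first to do so. The result depends only on the function, and it determines the function. Apply Corollary~\ref{cor:transfer}.
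\end{proof}

\begin{remark}\label{rem:hol}
Theorem~\ref{thm:main} does not extend to languages with a type of truth values. The sentence ``if every truth value is decidable, then $\tN^\tN$ can be well-ordered'' holds in every localic topos, because Boolean localic toposes satisfy the axiom of choice. It fails in the Boolean Grothendieck topos corresponding to Cohen's symmetric model \cite{Fou80}.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

We have shown that sufficiently strong Weihrauch oracles and Grothendieck toposes validate the same sentences of analysis. The Muchnik doctrine connects the two semantics: its subtoposes are the oracle toposes that track every real, and they are also all the localic toposes with a base of size at most the continuum. For a sentence of analysis, the existence of a sheaf model is thereby reduced to the existence of realizability-like models relative to every real.

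Two questions remain. The first is to axiomatize the sentences that hold under \emph{all} Weihrauch oracles; by Theorem~\ref{thm:threshold}, they form a proper subset of the sheaf-valid ones. The second, in view of Remark~\ref{rem:hol} and Proposition~\ref{prop:dc}, is which higher-order principles besides dependent choice can be carried from realizability toposes to sheaves.

\end{document}
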